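\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\gr}{gr}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\R}{\mathbb R}
\newcommand*{\DD}{\mathbb D}
\newcommand*{\BB}{\mathbb B}
\newcommand*{\MM}{\mathbb M}
\newcommand*{\cO}{\mathscr O}
\newcommand*{\cF}{\mathscr F}
\newcommand*{\cX}{\mathscr X}
\newcommand*{\bq}{\mathbf q}
\newcommand*{\bp}{\mathbf p}
\newcommand*{\rp}{\mathrm p}
\newcommand*{\rt}{\mathrm t}
\newcommand*{\reg}{\mathrm{reg}}
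\newcommand*{\eps}{\varepsilon}
\newcommand*{\ol}{\overline}

\begin{document}
\title[Quantum Reinhardt domains]{Holomorphic functions on quantum Reinhardt domains: the isomorphism problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To each complete Reinhardt domain of holomorphy $D\subset\CC^n$, bounded or not, and each multiplicatively antisymmetric matrix $\bq$ we attach a Fr\'echet algebra $\cO_\bq[D]$. This family contains Pirkovskii's quantum polydisk and quantum ball algebras. We show that two members of the family are Morita equivalent if and only if they are isomorphic, and that this happens if and only if the pairs $(\bq,D)$ differ by a permutation and a rescaling of the coordinates. Pirkovskii's $q$-analog of Poincar\'e's theorem is a special case. The proof rests on an extension of the Kaup--Upmeier theorem to unbounded balanced domains. We also show that $\cO_\bq[D]$ is holomorphically finitely generated whenever all $|q_{ij}|=1$, which solves Pirkovskii's problem on the quantum ball.
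\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

How much of the geometry of a domain can be recovered from a noncommutative deformation of its algebra of holomorphic functions? This question and its commutative prototype have been studied in several settings. The following lines of work are the closest to ours.

\begin{itemize}
\item
\emph{Classical complex analysis.} Sunada \cite{Sunada} proved that biholomorphic bounded Reinhardt domains containing $0$ differ by a permutation and a rescaling of the coordinates. Biholomorphic bounded circular domains containing $0$ are linearly equivalent, by the work of Kaup, Upmeier and Braun \cite{KU,BKU}. For unbounded Reinhardt domains the equivalence problem has been solved in dimension two \cite{Sold} and for special classes in higher dimensions; see, e.g., \cite{Shim,HKN}.
\item
\emph{Ring theory.} A quantum affine space determines its parameters up to a permutation of the generators (Gaddis \cite{Gaddis}). See also the isomorphism lemma of Bell and Zhang \cite{BZ} for graded algebras.
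\item
\emph{Operator algebras.} Davidson, Ramsey and Shalit \cite{DRS} and Salomon, Shalit and Shamovich \cite{SSS} classified algebras attached to homogeneous subvarieties of the row ball, including varieties defined by $q$-commutation. Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS} recently treated arbitrary finite-dimensional operator balls.
\item
\emph{Fr\'echet algebras.} Pirkovskii \cite{Pir_HFG,Pir_ball} introduced the algebras $\cO_q(\DD^n_r)$ and $\cO_q(\BB^n_r)$ of holomorphic functions on the quantum polydisk and on the quantum ball; see also \cite{Pir_def}. The main result of \cite{Pir_ball} (Theorem 5.14) states that they are not topologically isomorphic if $|q|=1$, $n\ge2$ and $r<\infty$. The same paper asks (Problem 5.15) whether $\cO_q(\BB^n_r)$ is holomorphically finitely generated for $|q|=1$, $q\ne1$.
\end{itemize}

We replace the non-isomorphism theorem of \cite{Pir_ball} by a complete classification. Consider the algebra with generators $x_1,\ldots,x_n$ and relations $x_ix_j=q_{ij}x_jx_i$. Every complete Reinhardt domain of holomorphy $D\subset\CC^n$ determines a completion $\cO_\bq[D]$ of this algebra. Our main result, Theorem~\ref{thm:main}, says that $\cO_\bq[D]$ and $\cO_\bp[D']$ are Morita equivalent if and only if they are isomorphic, if and only if a single permutation of the coordinates carries $\bp$ to $\bq$ and carries $D'$ to a rescaling of $D$. The parameters are arbitrary, the domains may be unbounded, and isomorphisms are not assumed to be continuous.

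The plan of the proof is to move the origin back to the origin, to pass to the associated graded map, and to make that map monomial. The first two steps have counterparts in \cite{DRS,BZ,SSSS}, and the third is the conjugacy-of-tori argument familiar from the theory of Reinhardt domains. The main difficulty is the first step for unbounded domains, whose automorphism groups need not be Lie groups and whose invariant metrics may vanish. Theorem~\ref{thm:orbit} overcomes it. To the best of our knowledge, that theorem, and Theorem~\ref{thm:main} for arbitrary unbounded domains in dimensions $n\ge3$, are new even in the commutative case.

The paper is organized as follows. Section~\ref{sect:prelim} fixes notation, and Section~\ref{sect:qRein} introduces $\cO_\bq[D]$. In Section~\ref{sect:KU} we determine the orbit of the origin in an arbitrary balanced domain. Section~\ref{sect:Sunada} contains the classification. In Section~\ref{sect:HFG} we prove that $\cO_\bq[D]$ is holomorphically finitely generated if all $|q_{ij}|=1$. This answers Pirkovskii's question affirmatively.

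\section{Preliminaries and notation}
\label{sect:prelim}

Algebras are unital algebras over $\CC$, and homomorphisms are unital and $\CC$-linear. Morita equivalences are $\CC$-linear as well. Thus if $A$ and $B$ are Morita equivalent, then $B\cong e\MM_N(A)e$ for some idempotent $e\in\MM_N(A)$.

We use the multi-index notation of \cite{Pir_ball}. The set of words in the letters $1,\ldots,n$ is $W_n$, and $|\alpha|$ is the length of $\alpha\in W_n$. The vector $\rp(\alpha)\in\Z_+^n$ counts the occurrences of each letter in $\alpha$. For an $n$-tuple $a$ in an algebra we write $a_\alpha=a_{\alpha_1}\cdots a_{\alpha_d}$ and $a^k=a_1^{k_1}\cdots a_n^{k_n}$, and we put $|k|=k_1+\cdots+k_n$.

A \emph{parameter matrix} is a complex $n\times n$ matrix $\bq=(q_{ij})$ with $q_{ii}=1$ and $q_{ij}q_{ji}=1$. It is \emph{unimodular} if $|q_{ij}|=1$ for all $i,j$. We write $q$ instead of $\bq$ if $q_{ij}=q$ for all $i<j$. The algebra $\cO_\bq^\reg(\CC^n)$ has generators $x_1,\ldots,x_n$ and relations $x_ix_j=q_{ij}x_jx_i$. The monomials $x^k$ form a basis, and $x_\alpha=\rt(\alpha)x^{\rp(\alpha)}$ with $\rt(\alpha)\in\CC^\times$.

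A domain $X\subset\CC^m$ is \emph{balanced} if $\lambda X\subset X$ whenever $|\lambda|\le1$. The maps $z\mapsto\lambda z$ with $|\lambda|=1$ are its \emph{rotations}. Throughout, $D$ and $D'$ denote complete Reinhardt domains of holomorphy. We put $D_+=D\cap(0,\infty)^n$, and for a nonempty finite set $F\subset D_+$ we put
\[
b_F(k)=\max_{\rho\in F}\rho^k\qquad(k\in\Z_+^n).
\]
Since $D$ is open, $sF\subset D_+$ for some $s>1$. The topology of $\cO(D)$ is given by the norms $\sum_k|c_k|b_F(k)$ of the Taylor coefficients.

\begin{lemma}
\label{lemma:hull}
Let $z\in\CC^n$. If $|z^k|\le Cb_F(k)$ for some $C$, some finite $F\subset D_+$ and all $k$, then $z\in D$.
\end{lemma}
\begin{proof}
Summing Taylor series at $z$ defines a continuous character of $\cO(D)$. On a domain of holomorphy, every continuous character is the evaluation at a point. Applying our character to the coordinates shows that this point is $z$.
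\end{proof}

\section{Quantum Reinhardt domains}
\label{sect:qRein}

Following \cite[Subsection 7.4]{Pir_HFG}, let
\[
w_\bq(k)=\min\{|\rt(\alpha)|^{-1}:\rp(\alpha)=k\}.
\]
A word attaining the minimum will be called \emph{optimal} for $k$. For $\rho\in(0,\infty)^n$ and $a=\sum_kc_kx^k$, put
\[
\|a\|_\rho=\sum_k|c_k|w_\bq(k)\rho^k.
\]
The next lemma is a multiparameter form of \cite[Lemma 5.10]{Pir_qfree}.

\begin{lemma}
\label{lemma:max}
The norm $\|\cdot\|_\rho$ is the largest submultiplicative seminorm $\nu$ on $\cO_\bq^\reg(\CC^n)$ such that $\nu(1)\le1$ and $\nu(x_i)\le\rho_i$ for all $i$.
\end{lemma}
\begin{proof}
If $\alpha$ is optimal for $k$, then any such $\nu$ satisfies $\nu(x^k)=|\rt(\alpha)|^{-1}\nu(x_\alpha)\le\|x^k\|_\rho$. Hence $\nu\le\|\cdot\|_\rho$. On the other hand, the definition of $w_\bq$ gives
\begin{equation}
\label{word}
\|x_\beta\|_\rho\le\rho^{\rp(\beta)}\qquad(\beta\in W_n).
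\end{equation}
Applying this to the concatenation of optimal words for $k$ and $\ell$, we get $\|x^kx^\ell\|_\rho\le\|x^k\|_\rho\|x^\ell\|_\rho$. Submultiplicativity follows.
\end{proof}

\begin{definition}
The algebra $\cO_\bq[D]$ is the completion of $\cO_\bq^\reg(\CC^n)$ with respect to the norms $\|\cdot\|_\rho$, $\rho\in D_+$. It consists of the series $a=\sum_kc_kx^k$ for which all these norms are finite.
\end{definition}

Rational $\rho$ suffice to define the topology, so $\cO_\bq[D]$ is a Fr\'echet algebra. We often use the equivalent directed family of submultiplicative norms
\[
\|a\|_F=\sum_k|c_k|w_\bq(k)b_F(k)\qquad(F\subset D_+\text{ finite}).
\]

\begin{example}
\label{ex:Pir}
If $\bq$ is unimodular, then $w_\bq=1$, and $\cO_\bq[D]$ is the space $\cO(D)$ with a twisted multiplication. In the one-parameter case $w_q$ is the weight used in \cite{Pir_ball}, so $\cO_q(\DD^n_r)=\cO_q[\DD^n_r]$ for every $q$. By \cite[Proposition 3.5 and Theorem 5.2]{Pir_ball},
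\[
\cO_q(\BB^n_r)=
\begin{cases}
\cO_q[\BB^n_r]&\text{if }|q|=1,\\
\cO_q[\DD^n_r]&\text{if }|q|\ne1.
\end{cases}
\]
The second line is our reason for using square brackets.
\end{example}

Let $A=\cO_\bq[D]$. We write $a_d$ for the homogeneous component of degree $d$ of $a\in A$. We denote by $A_d$ the space of homogeneous elements of degree $d$, and by $A_{\ge d}$ the ideal of series with no terms of degree less than $d$. Note that $\|a\|_F=\sum_d\|a_d\|_F$. For $|\lambda|\le1$, the formula $\gamma_\lambda(a)=\sum_d\lambda^da_d$ defines a continuous endomorphism of $A$.

\begin{lemma}
\label{lemma:fg}
For each $d\ge1$ we have $A_{\ge d}=\sum_{|\alpha|=d}x_\alpha A$. In particular, $A_{\ge d}=(A_{\ge1})^d$.
\end{lemma}
\begin{proof}
For each $k$ with $|k|\ge d$, split an optimal word as $\alpha\beta$ with $|\alpha|=d$. Then $x^k=x_\alpha y_k$, where $y_k=\rt(\alpha\beta)^{-1}x_\beta$. By \eqref{word}, $\|y_k\|_\rho\le\rho^{-\rp(\alpha)}\|x^k\|_\rho$ for all $\rho$. So for $\sum_kc_kx^k\in A_{\ge d}$ we may collect the terms according to $\alpha$, and each of the resulting series $\sum c_ky_k$ converges in $A$. The reverse inclusion is clear.
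\end{proof}

\begin{prop}
\label{prop:monomial}
Let $\bq,\bp$ be $n\times n$ parameter matrices, and let $\sigma$ be a permutation such that $q_{ij}=p_{\sigma(i)\sigma(j)}$ for all $i,j$. Given $\lambda_1,\ldots,\lambda_n>0$, put $\mu(z)=(\lambda_1z_{\sigma(1)},\ldots,\lambda_nz_{\sigma(n)})$. The isomorphism
\[
\varphi\colon\cO_\bq^\reg(\CC^n)\to\cO_\bp^\reg(\CC^n),\qquad x_i\mapsto\lambda_ix_{\sigma(i)},
\]
extends to a topological isomorphism $\cO_\bq[D]\to\cO_\bp[D']$ if and only if $D=\mu(D')$.
\end{prop}
\begin{proof}
Lemma~\ref{lemma:max} gives $\|\varphi(a)\|_\rho=\|a\|_{\mu(\rho)}$. Hence $\varphi$ extends as required if and only if $D$ and $\mu(D')$ define the same topology on $\cO_\bq^\reg(\CC^n)$. Suppose that they do, and let $\rho\in\mu(D')_+$. Then $\|\cdot\|_\rho\le C\|\cdot\|_F$ for some $C$ and some finite $F\subset D_+$. Evaluating at $x^k$ and cancelling $w_\bq(k)$, we get $\rho\in D$ by Lemma~\ref{lemma:hull}. By symmetry $D_+=\mu(D')_+$, and so $D=\mu(D')$.
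\end{proof}

\section{Balanced domains \`a la Kaup and Upmeier}
\label{sect:KU}

By a \emph{flow} on a domain $X\subset\CC^m$ we mean a one-parameter group $(\phi_t)_{t\in\R}$ of automorphisms of $X$ obtained by integrating $\dot z=\xi(z)$, where $\xi\colon X\to\CC^m$ is holomorphic. For bounded domains the following theorem goes back to \cite{KU,BKU}.

\begin{theorem}
\label{thm:orbit}
Let $X\subset\CC^m$ be a balanced domain, not necessarily bounded. Let $G$ be a group of automorphisms of $X$ generated by a family of flows, one of which is $z\mapsto e^{it}z$. Then $G\cdot0=X\cap V$ for some complex linear subspace $V\subset\CC^m$.
\end{theorem}

Let $\cX$ be the set of all holomorphic vector fields on $X$ that generate a flow contained in $G$. For $z\in X$, let $E_z$ be the real span of $\{\xi(z):\xi\in\cX\}$. Conjugation by $g\in G$ preserves $\cX$, so
\begin{equation}
\label{E_inv}
E_{gz}=g'(z)E_z\qquad(g\in G,\ z\in X).
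\end{equation}
Taking $g$ to be a rotation, we see that $V=E_0$ is a complex subspace. Put $Y=X\cap V$ and $O=G\cdot0$. We prove in two lemmas that $O$ is open in $Y$ and that it has no boundary points there. The first lemma uses the standard construction from Sussmann's orbit theorem \cite{Suss}.

\begin{lemma}
\label{lemma:open}
The set $Y$ is $G$-invariant, and $E_z\subset V$ for all $z\in Y$. If $z\in Y$ and $E_z=V$, then $G\cdot z$ is open in $Y$.
\end{lemma}
\begin{proof}
Given $z\in X$, choose $\xi_1,\ldots,\xi_r\in\cX$ whose values at $z$ form a basis of $E_z$. Denote their flows by $\phi^1,\ldots,\phi^r$. The map
\[
\Psi(t)=\phi^1_{t_1}\circ\cdots\circ\phi^r_{t_r}(z)
\]
embeds a neighborhood of $0\in\R^r$ onto a submanifold $N_z\subset G\cdot z$. By \eqref{E_inv}, the partial derivatives of $\Psi$ at $t$ lie in $E_{\Psi(t)}$, and this space has dimension $r$. Hence $T_yN_z=E_y$ for all $y\in N_z$.

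Now take $z=0$. By \eqref{E_inv} the tangent spaces of $N_0$ are complex. So near $0$ the manifold $N_0$ is the graph of a holomorphic map $u$ from a neighborhood of $0$ in $V$ to $V^\perp$, with $u(0)=0$ and $u'(0)=0$. For $y\in N_0$ we have $iy\in E_y=T_yN_0$, which means that $u'(v)v=u(v)$. By Euler's identity $u$ is linear, and so $u=0$.

Thus every $\xi\in\cX$ maps a neighborhood of $0$ in $V$ into $V$. Since $Y$ is connected, the identity theorem gives $\xi(Y)\subset V$. Therefore the flow of $\xi$ preserves the closed submanifold $Y$, and so does $G$. Finally, if $z\in Y$ and $E_z=V$, then $N_z\subset Y$ is a neighborhood of $z$ in $Y$. Its translates cover $G\cdot z$.
\end{proof}

We may assume that $V\ne0$, and we identify $V$ with $\CC^d$. The next step polarizes the condition $E_z=V$, much as one passes from a real-analytic set to its Segre varieties. Call a pair $(z,w)\in Y\times Y$ \emph{regular} if the vectors $(\xi(z),\ol{\xi(w)})$, $\xi\in\cX$, span $\CC^{2d}$ over $\CC$. Otherwise call it \emph{singular}. We record three properties.

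\begin{enumerate}
\item[(a)] The pair $(z,z)$ is regular if and only if $E_z=V$. Indeed, $v\mapsto(v,\bar v)$ identifies $V$ with a real form of $\CC^{2d}$.
\item[(b)] For $g\in G$, the pair $(gz,gw)$ is regular if and only if $(z,w)$ is. Indeed, the two spans correspond under $(g|_Y)'(z)\oplus\ol{(g|_Y)'(w)}$.
\item[(c)] The singular pairs are the common zeros of the determinants
\[
\Delta(z,w)=\det\bigl[\bigl(\xi_j(z),\ol{\xi_j(w)}\bigr)\bigr]_{j=1}^{2d}\qquad(\xi_1,\ldots,\xi_{2d}\in\cX).
\]
These are holomorphic in $z$ and antiholomorphic in $w$.
\end{enumerate}

\begin{lemma}
\label{lemma:regular}
Every pair $(z,w)\in Y\times O$ is regular. Consequently, if $z\in Y$ and $tz\in O$ for all $t\in[0,1)$, then $z\in O$.
\end{lemma}
\begin{proof}
By (b), it suffices to prove the first claim for $w=0$. Suppose that $(z,0)$ is singular. By (b), so is $(\lambda z,0)$ whenever $|\lambda|=1$. Each function $\lambda\mapsto\Delta(\lambda z,0)$ is therefore holomorphic near the closed unit disk and zero on the unit circle. Hence it vanishes at $\lambda=0$. So $(0,0)$ is singular, contrary to (a).

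For the second claim, suppose that $(z,z)$ is singular. As $Y$ is open in $V$ and balanced, each function
\[
\lambda\mapsto\Delta(\lambda^{-1}z,\bar\lambda z)
\]
is holomorphic on an annulus about the unit circle, and the annulus does not depend on $\Delta$. For $|\lambda|=1$ the argument is $(\bar\lambda z,\bar\lambda z)$, which is singular by (b). So all these functions vanish identically. Taking $\lambda=t<1$ close to $1$, we obtain a singular pair $(t^{-1}z,tz)\in Y\times O$, which is impossible.

Thus $E_z=V$, and $G\cdot z$ is open in $Y$ by Lemma~\ref{lemma:open}. It therefore contains $tz\in O$ for $t$ close to $1$, whence $z\in O$.
\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:orbit}}]
By Lemma~\ref{lemma:open}, $O$ is an open subset of $Y$ containing $0$. If $z\in Y\setminus O$, then the segment from $0$ to $z$ has a first point outside $O$. This contradicts Lemma~\ref{lemma:regular}.
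\end{proof}

\begin{corollary}
\label{cor:circles}
Let $f\colon X\to X'$ be a biholomorphism of balanced domains. Let $G$ be the group generated by the rotations of $X$ and by the maps $f^{-1}\circ r\circ f$, where $r$ is a rotation of $X'$. Then $f(g(0))=0$ for some $g\in G$.
\end{corollary}
\begin{proof}
Put $a=f^{-1}(0)$. Theorem~\ref{thm:orbit}, applied to $fGf^{-1}$, gives $f(G\cdot a)=X'\cap V'$ for a subspace $V'$. In particular $f(\lambda a)\in V'$ for $|\lambda|=1$, and hence for $\lambda=0$. Thus $0\in G\cdot a$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:circles} plays the role that the ``disc trick'' plays in \cite{DRS} and the ``two-circle trick'' plays in \cite{SSSS}. Those papers work inside bounded balls, and we claim no novelty for the bounded case.
\end{remark}

\begin{remark}
It follows that any two biholomorphic balanced domains of holomorphy are linearly equivalent. Indeed, we may assume that $f(0)=0$. The Minkowski functional $h$ of $X'$ is plurisubharmonic. For $z\in X$, the maximum principle applied to $h(f(\lambda z)/\lambda)$ on $|\lambda|\le1$ gives $f'(0)z\in X'$. The same argument applies to $f^{-1}$.
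\end{remark}

\section{A $q$-analog of Sunada's theorem}
\label{sect:Sunada}

In this section $A=\cO_\bq[D]$ and $B=\cO_\bp[D']$, where $D\subset\CC^n$ and $D'\subset\CC^{n'}$. Starting from a Morita equivalence, we improve it step by step until it becomes a monomial isomorphism.

\begin{lemma}
\label{lemma:Morita}
Every idempotent $e\in\MM_N(A)$ is similar to a matrix with scalar entries. Consequently, if $A$ and $B$ are Morita equivalent, then they are isomorphic.
\end{lemma}
\begin{proof}
We use Kato's transformation function \cite[II.4.2]{Kato}. Consider the idempotents $e(t)=\gamma_t(e)=\sum_dt^de_d$ for $0\le t\le1$. For each $F$ there is $s>1$ with $sF\subset D_+$, so this path is continuously differentiable. Put $c=e'e-ee'$. Differentiating $e^2=e$ gives $e'e+ee'=e'$ and $ee'e=0$, whence $ce-ec=e'$.

The equations $u'=cu$ and $v'=-vc$ with $u(0)=v(0)=1$ have solutions in $\MM_N(A)$, because their Picard series converge in every continuous submultiplicative norm. We have $(vu)'=0$, so $vu=1$. Both $uv$ and $1$ solve $y'=cy-yc$ with $y(0)=1$, so $uv=1$. Finally, $(veu)'=v(e'-ce+ec)u=0$. Hence $e(1)$ is similar to $e(0)\in\MM_N(\CC)$.

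If $B\cong e\MM_N(A)e$, it follows that $B\cong\MM_r(A)$ for some $r\ge1$. Since $B$ has a character, $r=1$.
\end{proof}

\begin{lemma}
\label{lemma:cont}
Every algebra isomorphism $\varphi\colon A\to B$ is a topological isomorphism.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:fg}, the ideal $\varphi^{-1}(B_{\ge d})$ is finitely generated as a right ideal. So it is the range of a continuous linear map $A^r\to A$. This range has finite codimension, and hence it is closed by the open mapping theorem. Therefore the composite $A\to B\to B/B_{\ge d}$ is continuous for every $d$. As $\bigcap_dB_{\ge d}=0$, the graph of $\varphi$ is closed. Thus $\varphi$ is continuous, and so is $\varphi^{-1}$.
\end{proof}

Let $Z=\{i:q_{ij}=1\text{ for all }j\}$ be the set of indices of the central generators, and put
\[
X_A=\{z\in D:z_i=0\text{ for all }i\notin Z\}.
\]
This is a balanced domain in $\CC^Z$, reduced to a point if $Z=\varnothing$. We have $w_\bq(k)=1$ whenever $k$ is supported in $Z$. So each $z\in X_A$ defines a continuous character $\chi_z(\sum_kc_kx^k)=\sum_kc_kz^k$, and $\chi_z(a)$ is holomorphic in $z$. A \emph{point derivation} at a character $\chi$ is a linear functional $\delta$ such that $\delta(ab)=\delta(a)\chi(b)+\chi(a)\delta(b)$.

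\begin{lemma}
\label{lemma:locus}
Let $\chi$ be a continuous character of $A$. The space of continuous point derivations at $\chi$ has dimension at most $n$. Equality holds if and only if $\chi=\chi_z$ for some $z\in X_A$.
\end{lemma}
\begin{proof}
Put $z_i=\chi(x_i)$. A continuous point derivation $\delta$ is determined by the numbers $v_i=\delta(x_i)$, which proves the bound. If $q_{ij}\ne1$, then the relations force
\[
z_iz_j=0,\qquad z_iv_j+z_jv_i=0.
\]
If $z_i\ne0$ for some $i\notin Z$, choose $j$ with $q_{ij}\ne1$. Then $z_j=0$ and $v_j=0$, so the dimension is less than $n$.

Otherwise $z$ is supported in $Z$. The continuity of $\chi$ and Lemma~\ref{lemma:hull} then give $z\in X_A$ and $\chi=\chi_z$. For any $v\in\CC^n$, the elements $z_i+v_i\eps$ of $\CC[\eps]/(\eps^2)$ satisfy the defining relations. Choose $\rho\in D_+$ with $|z_i|<\rho_i$, and $\eta>0$ with $|z_i|+\eta|v_i|\le\rho_i$, for all $i$. Give $\CC[\eps]/(\eps^2)$ the submultiplicative norm $\|a+b\eps\|=|a|+\eta|b|$. By Lemma~\ref{lemma:max}, the homomorphism $x_i\mapsto z_i+v_i\eps$ extends continuously to $A$. Its $\eps$-component is a point derivation at $\chi$ with $\delta(x_i)=v_i$.
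\end{proof}

We call a homomorphism $\varphi\colon A\to B$ \emph{graded} if $\varphi(A_d)\subset B_d$ for all $d$.

\begin{prop}
\label{prop:graded}
If $A$ and $B$ are topologically isomorphic, then $n=n'$ and there is a graded topological isomorphism $A\to B$.
\end{prop}
\begin{proof}
Let $\varphi\colon A\to B$ be a topological isomorphism. By Lemma~\ref{lemma:locus}, $n=n'$, and the formula $\chi_{\varphi_*(z)}=\chi_z\circ\varphi^{-1}$ defines a bijection $\varphi_*\colon X_A\to X_B$. Its coordinates $z\mapsto\chi_z(\varphi^{-1}(x_i))$ are holomorphic, and so are those of its inverse. The construction respects composition, and $(\gamma_\lambda)_*(z)=\lambda^{-1}z$ for $|\lambda|=1$.

Consider the group $G$ of Corollary~\ref{cor:circles} for $f=\varphi_*$. Its generators are induced by the automorphisms $\gamma_\lambda$ and $\varphi^{-1}\gamma_\lambda\varphi$ of $A$. So every element of $G$ has the form $\psi_*$ for a topological automorphism $\psi$ of $A$. Replacing $\varphi$ by a suitable $\varphi\psi$, we may assume that $\varphi_*(0)=0$. This means that $\varphi(A_{\ge1})=B_{\ge1}$. By Lemma~\ref{lemma:fg}, $\varphi(A_{\ge d})=B_{\ge d}$ for all $d$.

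Now put $(\gr\varphi)(a)=\sum_d\varphi(a_d)_d$. On polynomials this is the associated graded isomorphism, and its inverse is $\gr(\varphi^{-1})$. Given a finite $F'\subset D'_+$, choose $C$ and $F$ with $\|\varphi(a)\|_{F'}\le C\|a\|_F$. Then
\[
\|(\gr\varphi)(a)\|_{F'}\le\sum_d\|\varphi(a_d)\|_{F'}\le C\sum_d\|a_d\|_F=C\|a\|_F.
\]
The same estimate applies to $\gr(\varphi^{-1})$, so $\gr\varphi$ is a graded topological isomorphism.
\end{proof}

\begin{lemma}
\label{lemma:tori}
Any two compact $n$-dimensional tori $T,T'\subset GL_n(\CC)$ are conjugate within the group $H$ that they generate.
\end{lemma}
\begin{proof}
The group $H$ is arcwise connected. By Yamabe's theorem it is a connected Lie subgroup of $GL_n(\CC)$, possibly not closed, and $T,T'$ are compact tori in its Lie group topology. In a connected Lie group, every compact subgroup is conjugate to a subgroup of a fixed maximal compact subgroup $K$, and $K$ is connected. So we may assume that $T,T'\subset K$. They are maximal tori of $K$, since $GL_n(\CC)$ contains no compact torus of dimension greater than $n$. Maximal tori of a compact connected Lie group are conjugate. All the facts used here can be found in \cite[Chapters 9, 12 and 14]{HN}.
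\end{proof}

We can now prove the classification theorem.

\begin{theorem}
\label{thm:main}
Let $\bq$ and $\bp$ be arbitrary parameter matrices of sizes $n$ and $n'$. Let $D\subset\CC^n$ and $D'\subset\CC^{n'}$ be arbitrary complete Reinhardt domains of holomorphy. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\cO_\bq[D]$ and $\cO_\bp[D']$ are Morita equivalent;
\item[(ii)] $\cO_\bq[D]$ and $\cO_\bp[D']$ are isomorphic as algebras;
\item[(iii)] $\cO_\bq[D]$ and $\cO_\bp[D']$ are topologically isomorphic;
\item[(iv)] $n=n'$, and there are a permutation $\sigma$ and numbers $\lambda_1,\ldots,\lambda_n>0$ such that $q_{ij}=p_{\sigma(i)\sigma(j)}$ for all $i,j$ and
\[
D=\{(\lambda_1z_{\sigma(1)},\ldots,\lambda_nz_{\sigma(n)}):z\in D'\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas~\ref{lemma:Morita} and~\ref{lemma:cont} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(i) is trivial, and (iv)$\Rightarrow$(iii) follows from Proposition~\ref{prop:monomial}.

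Assume (iii). By Proposition~\ref{prop:graded}, $n=n'$ and there is a graded topological isomorphism $\varphi\colon A\to B$. A graded topological automorphism of $A$ is determined by its restriction to $A_1\cong\CC^n$. So these automorphisms form a subgroup of $GL_n(\CC)$. It contains the torus $T_A$ of the maps $x_i\mapsto\omega_ix_i$ with $|\omega_i|=1$, and also the torus $\varphi^{-1}T_B\varphi$.

By Lemma~\ref{lemma:tori}, after composing $\varphi$ with a graded topological automorphism of $A$ we may assume that $\varphi T_A\varphi^{-1}=T_B$. The only invariant lines of $T_A$ in $A_1$, and of $T_B$ in $B_1$, are the lines $\CC x_i$. Hence $\varphi(x_i)=\lambda_ix_{\sigma(i)}$ for a permutation $\sigma$ and some $\lambda_i\ne0$. Composing with an element of $T_A$, we can make all the $\lambda_i$ positive. Applying $\varphi$ to $x_ix_j=q_{ij}x_jx_i$ gives $q_{ij}=p_{\sigma(i)\sigma(j)}$. Now (iv) follows from Proposition~\ref{prop:monomial}.
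\end{proof}

For Pirkovskii's algebras we obtain the following sharp form of \cite[Theorem 5.14]{Pir_ball}.

\begin{corollary}
\label{cor:Poincare}
Let $q,p\in\CC^\times$, $n\ge2$ and $0<r,s<\infty$. The algebras $\cO_q(\DD^n_r)$ and $\cO_p(\BB^{n'}_s)$ are Morita equivalent if and only if $n=n'$, $p\in\{q,q^{-1}\}$ and $|q|\ne1$. In this case they are topologically isomorphic.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:main} with Example~\ref{ex:Pir}. Condition (iv) forces $n=n'$ and $p\in\{q,q^{-1}\}$. It excludes $|q|=1$, because no permutation and rescaling of the coordinates turns a ball into a polydisk. If $|q|\ne1$, both domains are polydisks. Then (iv) holds with $\sigma$ the identity if $p=q$, and with $\sigma$ the order-reversing permutation if $p=q^{-1}$.
\end{proof}

\begin{example}
For any $\bq$ and any $n\ge2$, the algebras attached to the unit balls of $\ell^a_n$, $1\le a\le\infty$, are pairwise Morita inequivalent. Indeed, comparing the intersections with the coordinate axes gives $\lambda_i=1$ in (iv). In particular, $\cO_q[\BB^n_r]$ and $\cO_q[\DD^n_r]$ are not isomorphic for $r<\infty$, even when $|q|\ne1$.
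\end{example}

\begin{example}
Let $q\ne\pm1$ and $p=q$. Then the permutation in (iv) must be increasing. So $\cO_q[D]\cong\cO_q[D']$ if and only if $D$ is a coordinatewise rescaling of $D'$. For instance, the biholomorphic domains $\DD^1_1\times\CC$ and $\CC\times\DD^1_1$ have Morita inequivalent quantizations.
\end{example}

\section{Holomorphic finite generation}
\label{sect:HFG}

Let $\cF_M$ be the Fr\'echet algebra of free series $P=\sum_{\alpha\in W_M}c_\alpha\zeta_\alpha$ such that
\[
|P|_\tau=\sum_\alpha|c_\alpha|\tau^{|\alpha|}<\infty\qquad\text{for all }\tau>0.
\]
This is the Arens--Michael envelope of the free algebra on $M$ generators. A Fr\'echet algebra is \emph{holomorphically finitely generated} (HFG) if it is a quotient of some $\cF_M$ \cite{Pir_HFG}. Such algebras are noncommutative counterparts of Stein spaces of finite embedding dimension. The quantum polydisk is known to be HFG \cite[Subsection 7.4]{Pir_HFG}.

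In this section $\bq$ is unimodular, $A=\cO_\bq[D]$, and $m=2^n$. We give $R=\cO_\bq^\reg(\CC^n)$ the topology induced from $A$. Monomials in $R$ commute up to scalars of modulus $1$.

A general $D$ is cut out by infinitely many monomial inequalities. The following lemma packs as many of them as we need into a fixed number of polynomials. Summing over color classes is an idea borrowed from the systems of parameters of balanced complexes \cite{Stanley}.

\begin{lemma}
\label{lemma:theta}
Let $F\subset D_+$ be finite, $\eps>0$ and $C\ge1$. There are elements $\theta_c\in R$, $c\in(\Z/2\Z)^n$, with $\|\theta_c\|_F<\eps$ and with the following property: every submultiplicative seminorm $\nu$ on $R$ such that $\nu(\theta_c)\le C$ for all $c$ is continuous.
\end{lemma}
\begin{proof}
Choose $s>1$ with $s^2F\subset D_+$, and put
\[
h(u)=\max_{\rho\in sF}\sum_iu_i\log\rho_i\qquad(u\in\R^n).
\]
This function is convex and positively homogeneous, and $e^{h(k)}=b_{sF}(k)$. It is Lipschitz for the sup-norm, with some constant $\beta$. Choose $N\in\N$ with $e^\beta<s^N$. Let $\Lambda=\{k\in\Z_+^n:|k|=N\}$ and $\kappa=2|\Lambda|$. Then choose $L\in\N$ so large that
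\begin{equation}
\label{L}
|\Lambda|s^{-LN}<\eps,\qquad 2C\kappa^{N^2}e^{\beta L}\le s^{LN}.
\end{equation}
With $\|\cdot\|_2$ denoting the Euclidean norm, put
\[
\eta_k=\kappa^{-\|k\|_2^2}e^{-Lh(k)},\qquad y_k=\eta_kx^{Lk}\quad(k\in\Lambda),\qquad
\theta_c=\sum_{\substack{k\in\Lambda\\ k\equiv c\bmod 2}}y_k.
\]
We have $\|y_k\|_F\le s^{-LN}$, so $\|\theta_c\|_F<\eps$.

Suppose that $k,\ell\in\Lambda$ are distinct and congruent modulo $2$. Then $j=(k+\ell)/2\in\Lambda$. Since $h$ is convex and $\|k\|_2^2+\|\ell\|_2^2-2\|j\|_2^2=\|k-\ell\|_2^2/2\ge2$, we get
\begin{equation}
\label{mid}
y_ky_\ell=\delta_{k\ell}\,y_j^2,\qquad\text{where }|\delta_{k\ell}|=\eta_k\eta_\ell/\eta_j^2\le1/\kappa.
\end{equation}

Let $\nu$ be as in the statement. Let $S_t$ be the maximum of $\nu$ over all products of $t$ elements $y_k$. If $t>|\Lambda|$, every such product has a repeated factor. Up to a scalar of modulus $1$ it equals $\Pi y_k^2$, where $\Pi$ is a product of $t-2$ factors. If $c$ is the class of $k$, then
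\[
\Pi y_k^2=\Pi y_k\theta_c-\sum_{\ell\equiv k,\ \ell\ne k}\Pi y_ky_\ell.
\]
By \eqref{mid}, this yields $S_t\le CS_{t-1}+\frac12S_t$. Hence there is a constant $C_1$ such that
\begin{equation}
\label{St}
S_t\le C_1(2C)^t\qquad(t\ge0).
\end{equation}

Now let $\ell\in\Z_+^n$ be arbitrary. Dividing with remainder twice, we can write $\ell=Lu+r$, where $u,r\in\Z_+^n$, $|u|=tN$ for some $t\in\Z_+$, and $|r|<L(n+N)$. If $t\ge1$, deal the letters of the word $1^{u_1}\cdots n^{u_n}$ cyclically into $t$ piles. This gives $u=k^{(1)}+\cdots+k^{(t)}$ with $k^{(i)}\in\Lambda$ and $\|k^{(i)}-u/t\|_\infty<1$. Therefore
\[
L\sum_ih(k^{(i)})\le h(Lu)+\beta Lt\le h(\ell)+\beta L(n+N)+\beta Lt.
\]
Up to a scalar of modulus $1$, the monomial $x^\ell$ equals $x^r\prod_i\eta_{k^{(i)}}^{-1}y_{k^{(i)}}$. There are only finitely many possible $r$. Using \eqref{St}, \eqref{L} and $tLN\le|\ell|$, we obtain
\[
\nu(x^\ell)\le C_2\bigl(2C\kappa^{N^2}e^{\beta L}\bigr)^te^{h(\ell)}\le C_2s^{|\ell|}b_{sF}(\ell)=C_2b_{s^2F}(\ell),
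\]
with $C_2$ independent of $\ell$. Enlarging $C_2$ covers the finitely many $\ell$ with $t=0$. Thus $\nu\le C_2\|\cdot\|_{s^2F}$.
\end{proof}

We now apply the lemma infinitely often, alternating between two blocks of generators. This is a free version of the push-out method of Dixon and Esterle \cite{DE}.

\begin{theorem}
\label{thm:HFG}
If $\bq$ is unimodular, then $\cO_\bq[D]$ is a quotient of $\cF_M$ with $M=n+2^{n+1}$, for every complete Reinhardt domain of holomorphy $D\subset\CC^n$.
\end{theorem}
\begin{proof}
For a tuple $a$ of elements of $R$ that includes $x=(x_1,\ldots,x_n)$, and for $\tau>0$, put
\[
\nu_{a,\tau}(b)=\inf\{|P|_\tau:P\text{ is a free polynomial and }P(a)=b\}\qquad(b\in R).
\]
This is a submultiplicative seminorm, and it is at most $\tau$ on each entry of $a$. By Lemma~\ref{lemma:max}, $\nu_{a,\tau}\le\|\cdot\|_{(\tau,\ldots,\tau)}$. Fix finite sets $F_1\subset F_2\subset\cdots\subset D_+$ whose norms define the topology of $A$.

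\emph{Step 1: the generators.} We construct tuples $a^{(j)}=(x,f^{(j)},g^{(j)})$, $j\ge1$, with $f^{(j)},g^{(j)}\in R^m$. They will be such that $\nu_{(x,f^{(j)}),j+1}$ is continuous for odd $j$, and $\nu_{(x,g^{(j)}),j+1}$ is continuous for even $j$. To begin, let $g^{(1)}=0$, and let $f^{(1)}$ be given by Lemma~\ref{lemma:theta} with $C=2$.

Suppose that $a^{(j)}=(x,f,g)$ has been constructed and that $j$ is odd. (For even $j$, interchange $f$ and $g$.) Apply Lemma~\ref{lemma:theta} with
\[
C=j+2+\max_c\|g_c\|_{(j+2,\ldots,j+2)}.
\]
Since $\nu_{(x,f),j+1}$ is continuous, we can choose $F$ and $\eps$ in that lemma so that
\begin{equation}
\label{small}
\|\theta_c\|_{F_j}<2^{-j},\qquad\nu_{(x,f),j+1}(\theta_c)<2^{-j}.
\end{equation}
Put $a^{(j+1)}=(x,f,g+\theta)$. The seminorm $\nu=\nu_{(x,g+\theta),j+2}$ satisfies $\nu(\theta_c)\le\nu(g_c+\theta_c)+\nu(g_c)\le C$, so it is continuous. This completes the induction.

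By \eqref{small}, the tuples $a^{(j)}$ converge to some $a\in A^M$. Let $\pi\colon\cF_M\to A$ be the continuous homomorphism $P\mapsto P(a)$. We will show that $\pi$ is onto.

\emph{Step 2: shears.} By \eqref{small}, $\theta_c=Q_c(x,f)$ for free polynomials $Q_c$ with $|Q_c|_{j+1}<2^{-j}$. Let $\sigma_j$ be the endomorphism of $\CC\langle\zeta_1,\ldots,\zeta_M\rangle$ that subtracts $Q_c$ from the variable corresponding to $g_c$, for each $c$, and fixes the other variables. (Again the roles of $f$ and $g$ are interchanged for even $j$.) Then
\begin{equation}
\label{shear}
(\sigma_jP)(a^{(j+1)})=P(a^{(j)}).
\end{equation}
For $0<\tau\le j+1$ and a word $\alpha$ of length $d$, expanding the product gives
\[
|\sigma_j\zeta_\alpha-\zeta_\alpha|_\tau\le(\tau+2^{-j})^d-\tau^d\le2^{-j}(\tau+1)^d,
\]
where the last step uses the convexity of $\tau\mapsto\tau^d$. Consequently,
\begin{equation}
\label{shear_est}
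|\sigma_jP|_\tau\le|P|_{\tau+2^{-j}},\qquad|\sigma_jP-P|_\tau\le2^{-j}|P|_{\tau+1}\qquad(\tau\le j+1).
\end{equation}

\emph{Step 3: lifting.} Fix $j\ge1$, $b\in R$, and a free polynomial $P_j$ with $P_j(a^{(j)})=b$. Put $P_{i+1}=\sigma_iP_i$ for $i\ge j$. By \eqref{shear}, $P_i(a^{(i)})=b$ for all $i\ge j$. Iterating the first inequality in \eqref{shear_est}, we get
\[
|P_i|_r\le|P_r|_{r+1}\qquad\text{for all integers }i\ge r\ge j.
\]
So the sequence $(P_i)$ is bounded in $\cF_M$. By the second inequality in \eqref{shear_est}, it converges to some $P\in\cF_M$, and $|P|_j\le|P_j|_{j+1}$. The evaluation map $\cF_M\times A^M\to A$ is jointly continuous, since the norms of $A$ are submultiplicative. Hence $\pi(P)=b$.

Let $\iota\colon R\to\cF_M/\ker\pi$ be the linear map sending $b$ to the class of its preimages under $\pi$. We have just shown that the quotient seminorm of $|\cdot|_j$, evaluated at $\iota(b)$, is at most $\nu_{a^{(j)},j+1}(b)$. This seminorm is continuous, being dominated by the continuous one from Step 1. So $\iota$ is continuous and extends to $A$. The extension is a right inverse of the map $\cF_M/\ker\pi\to A$ induced by $\pi$. Thus $\pi$ is onto, and the open mapping theorem completes the proof.
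\end{proof}

Together with Example~\ref{ex:Pir} and the known case of the polydisk, this solves \cite[Problem 5.15]{Pir_ball}.

\begin{corollary}
The algebra $\cO_q(\BB^n_r)$ is HFG for all $q\in\CC^\times$, $n\ge1$ and $r\in(0,+\infty]$.
\end{corollary}

Our proof of Theorem~\ref{thm:main} relies on the origin being a point of the domain. For unimodular $\bq$, one can also twist the Laurent series on a Reinhardt domain that does not contain the origin, as is done for polyannuli in \cite{Pir_HFG}. We have not treated this case.

\begin{problem}
Let $\bq,\bp$ be unimodular, and let $U,U'\subset\CC^n$ be arbitrary Reinhardt domains of holomorphy. If the twisted algebras of holomorphic functions on $U$ and $U'$ are isomorphic, is there an isomorphism taking Laurent monomials to scalar multiples of Laurent monomials?
\end{problem}

\end{document}
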